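\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\newcommand{\Hb}{\overline H}
\newcommand{\rb}{\overline r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Tail Asymptotics without Regular Variation in Weighted and Multiclass Branching Fixed-Point Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of the solution of $R\eqd Q+\sum_iA_iR_i$ with no regularity assumption on the law of $(Q,A_1,A_2,\ldots)$ and with arbitrary dependence. Under Cram\'er's condition and logarithmic moment conditions, either the moment condition of the Kesten--Goldie theory holds, or $\Prob(|R|>x)$ is asymptotically given by $\E\Lambda(x/|Y|)$. Here $\Lambda$ is the renewal function of the weights. The variable $Y$ is obtained by replacing the $R_i$ by their mean if the input is non-negative, and by Gaussian variables if it is signed. The formula follows from a single big jump theorem for matrix weights which assumes only dominated variation, and which also covers multitype branching processes and multiclass queues.
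\end{abstract}

\section{Introduction}

We study the tail of the solution $R$ of
\begin{equation}\label{fp}
R\ \eqd\ Q+\sum_{i\ge1}A_iR_i .
\end{equation}
The $R_i$ are independent copies of $R$, independent of the \emph{input} $(Q,A_1,A_2,\ldots)$, whose coordinates may depend on each other in any way.

For $A_i=\ind(i\le N)$ the equation describes the M/G/1 busy period and the total progeny of a subcritical branching process. This case and its multiclass version were treated by Asmussen and Foss \cite{AF}. General non-negative weights arise for PageRank and, with $Q=0$, for the martingale limit of a branching random walk. Signed, complex and matrix weights arise in the analysis of algorithms and in kinetic models.

Attach independent copies of the input to the vertices $v$ of the tree $\bigcup_{n\ge0}\mathbb N^n$. Let $\Pi_v$ be the product of the weights on the path from the root $\emptyset$ to $v$, with $\Pi_\emptyset=1$. We write $|v|$ for the generation of $v$, and $w<v$ if $w$ is a strict ancestor of $v$. Put
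\[
m(s)=\E\sum_i|A_i|^s,\qquad \Lambda(t)=\sum_v\Prob(|\Pi_v|>t),
\]
where zero weights are omitted from sums over $i$. We consider two cases.
\begin{itemize}
\item[(P)] The input is non-negative. Either $m(1)<1$, $0<\E Q<\infty$ and $R=\sum_v\Pi_vQ_v$; or $Q=0$, $m(1)=1$ and $\sum_{|v|=n}\Pi_v\to R$ in $L^1$. We put $p=1$, $\rb=\E R$ and
\[Y=Q+\rb\sum_iA_i .\]
\item[(S)] The input is real, $m(2)<1$, $\E Q=0$, $0<\E Q^2<\infty$ and $R=\sum_v\Pi_vQ_v$ in $L^2$. We put $p=2$ and, with $\zeta$ standard normal and independent of the input,
\[Y=Q+\zeta\Bigl(\E R^2\sum_iA_i^2\Bigr)^{1/2}.\]
\end{itemize}
A signed solution with mean $\rb\ne0$ is centred by replacing $Q$ with $Q+\rb(\sum_iA_i-1)$. In both cases the size of the input is measured by
\[
T=\Bigl(|Q|^p+\E|R|^p\sum_i|A_i|^p\Bigr)^{1/p},
\]
so that $T=Y$ in case (P).

An eventually positive function $f$ is \emph{dominatedly varying} if $\limsup f(x/2)/f(x)<\infty$. A non-increasing $f$ is \emph{intermediate regularly varying} (IRV) if $\lim_{\eps\downarrow0}\limsup_x f((1-\eps)x)/f(x)=1$. Unspecified limits are as $x\to\infty$. We write $f\asymp h$ if $f/h$ is eventually bounded away from $0$ and $\infty$. We write $f\approx h$ if, for each $\eps>0$ and all large $x$,
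\[
f((1+\eps)x)\le(1+\eps)h(x)\quad\text{and}\quad h((1+\eps)x)\le(1+\eps)f(x).
\]
This gives $f\sim h$ as soon as one of the two functions is IRV. A \emph{test function} is a bounded function $\varphi$ on a Euclidean space which vanishes near the origin and satisfies
\[
\kappa(\eta):=\sup\{|\varphi(z')-\varphi(z)|:\ |z'-z|\le\eta|z|\}\to0\quad\text{as }\eta\downarrow0 .
\]
On the line, any continuous function that vanishes near $0$ and has finite limits at $\pm\infty$ qualifies.

Earlier work on \eqref{fp} falls into two groups. In the first, $m(\alpha)=1$ for some $\alpha>p$ and $\E T^\alpha<\infty$. Under further conditions the tail is then asymptotic to $Cx^{-\alpha}$; see \cite{Kesten,Goldie} for one weight and \cite{Guivarch,Liu,JOC12,ADM,BDZ} for trees. In the second, the input has a regularly varying or IRV tail, which $R$ inherits \cite{BD,Grey,JOC10,VL,OC12,AF,LL,OC21}. For one weight, the borderline between the two groups is treated in \cite{DK}, again for regularly varying $Q$. Our aim is a formula that needs no assumption on the shape of the tail of the input.

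We use two conditions of Kesten--Stigum type, one for small weights and one for large weights. Write $m'(s)=\E\sum_i|A_i|^s\log|A_i|$.
\begin{itemize}
\item[(L)] Either $m(0)<1$, or there is $\gamma\in[0,p]$ with $m(\gamma)=1$, $-\infty<m'(\gamma)<0$ and $\E\sum_i|A_i|^\gamma\log^+T<\infty$.
\item[(C)] $\Prob(\sup_i|A_i|>1)>0$, and there is $\alpha>p$ with $m(\alpha)=1$ and $\E\sum_i|A_i|^\alpha\log^+T<\infty$.
\end{itemize}
By H\"older's inequality, the two logarithmic moments are finite if $\gamma>0$, $m$ is finite on a neighbourhood of $[\gamma,\alpha]$, and $\E T^{p+\delta}<\infty$ for some $\delta>0$.

\begin{theorem}\label{Th1}
Assume {\rm(P)} or {\rm(S)}, and {\rm(L)}.\\[1mm]
{\rm(i)} If {\rm(C)} holds, then
\begin{equation}\label{order}
\Prob(|R|>x)\ \asymp\ \E\Lambda(x/T).
\end{equation}
If $\gamma>0$, the right side is of the same order as $\E\min\{(T/x)^\gamma,(T/x)^\alpha\}$.\\[1mm]
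{\rm(ii)} If {\rm(C)} holds and $\E T^\alpha=\infty$, then
\begin{equation}\label{sharp}
\Prob(|R|>x)\ \approx\ \E\Lambda(x/|Y|),
\end{equation}
and for every test function $\varphi$,
\begin{equation}\label{test}
\E\varphi(R/x)\ =\ \sum_v\E\varphi(\Pi_vY_v/x)+o\bigl(\Prob(|R|>x)\bigr).
\end{equation}
{\rm(iii)} Relations \eqref{order}--\eqref{test} also hold if all $|A_i|\le1$ and one side of \eqref{order} is dominatedly varying. The latter is the case if $\Prob(T>x)$ is dominatedly varying.
\end{theorem}

Under (L) and (C) there is thus a dichotomy. Either $\E T^\alpha<\infty$, which is the classical situation, or \eqref{sharp} holds, however irregular the input is. The tail of $R$ need not have an index: by (i), an atom of $T$ at $b$ contributes a term decaying like $x^{-\gamma}$ for $x<b$ and like $x^{-\alpha}$ for $x>b$. Even then, the ratio of the two sides of \eqref{sharp} tends to $1$ outside a set of logarithmic density zero (see the Appendix). Relation \eqref{test} separates the left and right tails.

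For $A_i=\ind(i\le N)$ and $\E N<1$ we have $\Lambda(t)=\ind(t<1)/(1-\E N)$. So (iii) contains the formula $\Prob(R>x)\sim\Prob(Q+\rb N>x)/(1-\E N)$ of \cite{AF}. Remark 1 of that paper raises the case of i.i.d.\ weights in $(0,1]$, independent of $(Q,N)$. Here (iii) gives the tail as $\sum_n(\E N)^n\Prob(A'_1\cdots A'_nY>x)$, with $A'_k$ fresh copies of the weights.

With signed weights, a large family acts through its fluctuations, and the normal law enters the tail.

\begin{example}
Let $Q=\pm1$ and $A_i=\pm a$ for $i\le N$, with independent fair signs. Assume $a<1$, $a^2\E N<1$ and $\Prob(N>n)\sim n^{-\beta}$ with $\beta>1$. Then $s^2=\E R^2=1/(1-a^2\E N)$ and $Y=Q+sa\sqrt N\zeta$. Part (iii) gives
\[
\Prob(R>x)\ \sim\ \frac{(sa)^{2\beta}\,\E(\zeta^+)^{2\beta}}{1-a^{2\beta}\E N}\;x^{-2\beta}.
\]
\end{example}

Theorem~\ref{Th1} is derived from Theorem~\ref{Th2} in Section~\ref{S:multi}, which allows matrix weights and needs neither (L) nor (C). It shows that a large value of the fixed point is produced in a single subtree, and it reduces the tail to a \emph{linear} first passage problem. Corollary~\ref{Cmulti} applies it to the multiclass equation of \cite{AF}, without multivariate regular variation.

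\begin{remark}
Theorem~\ref{Th1} and its proof remain valid in case (S) for complex weights, and more generally for scalar multiples of orthogonal matrices, with $Y$ as in Section~\ref{S:multi}. Non-negative solutions with infinite mean are treated in Corollary~\ref{Cinf}. We do not cover signed solutions with infinite variance. Nor do we cover lognormal or Weibull tails when all $|A_i|\le1$.
\end{remark}

\subsubsection*{Bibliographical remarks}
The closest earlier result outside regular variation appears to be that of Denisov, Korshunov and Wachtel \cite{DKW} for the Galton--Watson martingale limit. For dominatedly varying offspring tails that decay faster than $x^{-1-\delta}$ they find the order of the tail, and in the IRV case they obtain the corresponding instance of \eqref{sharp}. Matrix weights in the Kesten regime are studied in \cite{BDMM}, and hidden regular variation of the unweighted multitype equation in \cite{BLWZ}.

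Several of our tools are old. Martingale inequalities are applied to weighted branching processes in \cite{AK}. Inequality \eqref{maximal} below is of a type used by Biggins \cite{Biggins}, and \eqref{goodlambda} is a good-$\lambda$ inequality in the sense of Burkholder \cite{Burk}. The change of measure in Section~\ref{S:one} is the standard many-to-one formula.

\section{One-dimensional case: equation \eqref{fp}}\label{S:one}

The idea behind \eqref{test} is as follows. Given the inputs at $v$ and its ancestors, the contribution $\Pi_vR_v$ of the subtree at $v$ has $L^p$-norm $J_v=|\Pi_v|T_v$. Suppose that $J_v$ is of order $x$ while the weights of all children of $v$ are much smaller. Then $\Pi_vR_v$ is close in law to $\Pi_vY_v$, by the law of large numbers or the central limit theorem. The competing possibility is that some $\Pi_v$ is itself of order $x$. Under (C) this has probability $O(x^{-\alpha})$, which is negligible when $\E T^\alpha=\infty$.

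In this section we check that summing over $v$ does not overcount. Scale $Q$ and $R$ so that $\E|R|^p=1$; then $|A_i|\le T$. Call $v$ \emph{$x$-big} if $J_v>x$, and let $\cL(x)$ be the set of $x$-big vertices with no $x$-big strict ancestor. Define
\[
G(x)=\sum_v\Prob(J_v>x),\qquad g(x)=\E\,\#\cL(x),\qquad
\Lambda_x(t)=\sum_v\Prob\bigl(|\Pi_v|>t,\ J_w\le x\text{ for all }w<v\bigr).
\]
Since $T_v$ is independent of the inputs at the ancestors of $v$,
\begin{equation}\label{gG}
G(x)=\E\Lambda(x/T),\qquad g(x)=\E\Lambda_x(x/T).
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line.

\begin{lemma}\label{Lren}
{\rm(a)} Under {\rm(L)}, $\inf_{0<t<1}\Lambda_x(t)/\Lambda(t)\to1$. If $\gamma>0$, then $\Lambda(t)\le Ct^{-\gamma}$ for all $t$, and $\Lambda(t)\ge ct^{-\gamma}$ for $t<1$.\\[1mm]
{\rm(b)} Under {\rm(C)}, $\Lambda(t)\le Ct^{-\alpha}$ for all $t$, and $\Lambda(t)\ge ct^{-\alpha}$ for $t\ge1$. For each $\eta>0$ there is $K\ge1$ such that $\Lambda_x(t)\ge(1-\eta)\Lambda(t)$ whenever $t\ge1$ and $x\ge Kt$.
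\end{lemma}

\begin{proof}
Note that $\Lambda(t)\ge1$ for $t<1$. If $m(0)<1$, the number of vertices with $\Pi_v\ne0$ has finite mean, and (a) follows by dominated convergence.

For the other cases let $s=\gamma$ or $s=\alpha$. Take i.i.d.\ pairs $(\hat A_k,\hat T_k)$, $k\ge0$, with
\[\E f(\hat A,\hat T)=\E\sum_i|A_i|^sf(|A_i|,T).\]
Put $\hat\Pi_n=\hat A_0\cdots\hat A_{n-1}$ and $\tau=\inf\{k\ge0:\hat\Pi_k\hat T_k>x\}$, and let $U$ be the renewal measure of the random walk $\log\hat\Pi_n$. Conditioning generation by generation, and then using the strong Markov property at $\tau+1$, gives
\begin{align}
\Lambda(t)&=\sum_n\E\bigl[\hat\Pi_n^{-s};\hat\Pi_n>t\bigr]=\int_{(\log t,\infty)}e^{-sz}\,U(dz),\label{m21}\\
\Lambda(t)-\Lambda_x(t)&=\sum_n\E\bigl[\hat\Pi_n^{-s};\hat\Pi_n>t,\ \tau<n\bigr]
=\E\bigl[\hat\Pi_{\tau+1}^{-s}\Lambda(t/\hat\Pi_{\tau+1});\ \tau<\infty\bigr].\label{m22}
\end{align}

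The walk has drift $m'(s)$, which is finite and negative for $s=\gamma$. For $s=\alpha$, fix $\beta\in(p,\alpha)$. Since $m(p)\le1$ and $m$ is strictly convex, $\E\hat A^{\beta-\alpha}=m(\beta)<1$. Together with $\hat A\le\hat T$, this shows that the drift is finite and positive.

In either case $U$ gives mass at most $C(1+b)$ to any interval of length $b$. By the renewal theorem \cite[XI.9]{Feller}, for a fixed large $b$ it gives mass at least $c$ to all intervals of length $b$ far out in the direction of the drift. The stated bounds on $\Lambda$ now follow from \eqref{m21}.

(a) Let $s=\gamma$. Since $k^{-1}\log\hat\Pi_k\to m'(\gamma)<0$ and $k^{-1}\log^+\hat T_k\to0$ a.s., we have $\Prob(\tau<\infty)\to0$. If $\gamma>0$ and $t<1$, the integrand on the right of \eqref{m22} is at most $Ct^{-\gamma}\le C\Lambda(t)$, and we are done.

If $\gamma=0$ and $t<1$, then $\Lambda(t/z)\le\Lambda(t)+C(1+\log^+z)$. So the integrand is at most $C\Lambda(t)(1+\log\sup_n\hat\Pi_n)$. The last factor is integrable, because $m(u)<1$ for small $u>0$ and $\E\sup_n\hat\Pi_n^u\le\sum_nm(u)^n$. Dominated convergence finishes the proof.

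(b) Let $s=\alpha$. Markov's inequality gives $\Lambda(t)\le t^{-\beta}/(1-m(\beta))$. Hence the integrand on the right of \eqref{m22} is at most
\[Ct^{-\alpha}\min\{1,(t/\hat\Pi_{\tau+1})^{\alpha-\beta}\}.\]
If $x\ge Kt$ and $\hat\Pi_{\tau+1}>x/\sqrt K$, the minimum is at most $K^{-(\alpha-\beta)/2}$. Since $\hat\Pi_k$ is independent of $(\hat A_k,\hat T_k)$,
\begin{align*}
\Prob\bigl(\tau<\infty,\ \hat\Pi_{\tau+1}\le x/\sqrt K\bigr)
&\le\sum_k\Prob\Bigl(\frac x{\hat T_k}<\hat\Pi_k\le\frac x{\sqrt K\hat A_k}\Bigr)\\
&\le C\,\E\bigl[1+\log(\hat T/\hat A);\ \hat T>\sqrt K\hat A\bigr].
\end{align*}
This bound does not depend on $x$, and it tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proposition}\label{Pren}
Assume {\rm(L)}. If all $|A_i|\le1$, then $g(x)=(1+o(1))G(x)$. If {\rm(C)} holds and $\E T^\alpha=\infty$, then $g(x)\sim G(x)$ and $x^\alpha G(x)\to\infty$.
\end{proposition}

\begin{proof}
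In the first case $\Lambda(t)=0$ for $t\ge1$, so \eqref{gG} and Lemma~\ref{Lren}(a) suffice. In the second case,
\[x^\alpha G(x)\ge c\,\E[T^\alpha;T\le x]\to\infty .\]
Use Lemma~\ref{Lren}(a) on $\{T>x\}$ and Lemma~\ref{Lren}(b) on $\{K\le T\le x\}$. For large $x$ this gives
\[
g(x)\ \ge\ (1-\eta)\E[\Lambda(x/T);T\ge K]\ \ge\ (1-\eta)G(x)-CK^\alpha x^{-\alpha}.
\]
Finally $g\le G$, and $g$ is finite by Lemma~\ref{Lsub}(a) below.
\end{proof}

\section{Multivariate version}\label{S:multi}

Now let $Q\in\mathbb R^d$ and let the $A_i$ be real $d\times d$ matrices. Put $\Pi_\emptyset=I$ and $\Pi_{vi}=\Pi_vA_i(v)$, where $A_i(v)$ is the $i$th weight of the input at $v$. The two cases take the following form, with $|\cdot|$ the $\ell^p$-norm.
\begin{itemize}
\item[(P)] $p=1$. All entries are non-negative, and $\rb=\E Q+\E\sum_iA_i\rb$ for some $\rb\in(0,\infty)^d$. The martingale $W_n=\sum_{|v|<n}\Pi_vQ_v+\sum_{|v|=n}\Pi_v\rb$ converges in $L^1$ to $R$. We put $Y=Q+\sum_iA_i\rb$.
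\item[(S)] $p=2$. We have $\E Q=0$, and $\sum_{|v|=n}\E|\Pi_vQ_v|^2$ is finite and tends to $0$ geometrically fast. The $L^2$-limit of $W_n=\sum_{|v|<n}\Pi_vQ_v$ is $R$, with covariance matrix $\Sigma$. We put $Y=Q+(\sum_iA_i\Sigma A_i^\top)^{1/2}\zeta$, with $\zeta$ an independent standard normal vector.
\end{itemize}
The copies $R_v$ of $R$ built on the subtrees satisfy $R_v=Q_v+\sum_iA_i(v)R_{vi}$ a.s.

Fix a matrix $B$ with $d$ columns, non-negative in case (P). It may select one coordinate, a linear functional, or the whole vector. Put
\[
X=BR,\qquad \Hb(x)=\Prob(|X|>x),\qquad X_v=B\Pi_vR_v,\qquad Z_v=B\Pi_vY_v .
\]
Let $\pi_v$ be the conditional $L^p$-norm of $X_v$ given the inputs at the strict ancestors of $v$. Let $J_v$ be the same norm when the input at $v$ is also given. By positivity or orthogonality,
\begin{equation}\label{Jpi}
J_v^p=|B\Pi_vQ_v|^p+\sum_i\pi_{vi}^p .
\end{equation}
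Put $J^*=\sup_vJ_v$, and define $\cL(x)$, $g(x)$ and $G(x)=\sum_v\Prob(J_v>x)$ as before. For $d=1$, $B=1$ and $\E|R|^p=1$ this is the notation of Section~\ref{S:one}, and $\pi_v=|\Pi_v|$.

\begin{theorem}\label{Th2}
Assume {\rm(P)} or {\rm(S)}, and that one of $\Hb(x)$, $\Prob(J^*>x)$, $g(x)$ is dominatedly varying. Let $\varphi$ be a test function.\\[1mm]
{\rm(i)} $\Hb(x)\asymp\Prob(J^*>x)\asymp g(x)$.\\[1mm]
{\rm(ii)} There is a function $\Delta(\eps)$, tending to $0$ as $\eps\downarrow0$, such that for small $\eps$ and all $x\ge\pi_\emptyset/\eps$,
\begin{equation}\label{lin}
\Bigl|\E\varphi(X/x)-\E\sum_{v\in\cL(\eps x)}\varphi(X_v/x)\Bigr|\ \le\ \Delta(\eps)\Hb(x).
\end{equation}
{\rm(iii)} Suppose that $\sum_v\Prob(\pi_v>x)=o(\Hb(x))$. Then $g(x)\sim\Prob(J^*>x)$. For fixed $\eps$, replacing $X_v$ by $Z_v$ changes the expected sum in \eqref{lin} by $o(\Hb(x))$.\\[1mm]
{\rm(iv)} If in addition $g(x)\sim G(x)$, then
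\[
\E\varphi(X/x)=\sum_v\E\varphi(Z_v/x)+o(\Hb(x))\quad\text{and}\quad \Hb(x)\approx\sum_v\Prob(|Z_v|>x).
\]
\end{theorem}

The hypothesis is automatic when the weights can expand. Suppose $\pi_\emptyset>0$ and that, for some $v$ and $a>1$, the event $\{|B\Pi_vz|\ge a|Bz|\text{ for all }z\}$ has probability $c>0$. In case (P), non-negative $z$ suffice. On this event $J^*$ is at least $a$ times an independent copy of itself, so
\begin{equation}\label{auto}
\Prob(J^*>ax)\ \ge\ c\,\Prob(J^*>x).
\end{equation}

Parts (i) and (ii) hold in the Kesten regime, in the regime where the input dominates, and in any mixture of the two. The sum in \eqref{lin} is a first moment. It can therefore be computed along a single line of descent, stopped at its first big vertex. Remark~\ref{Rbulk} explains in what sense the law of $R$ enters this sum only through its bulk.

The multiclass equation of \cite{AF} is
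\begin{equation}\label{multi}
R(i)\ \eqd\ Q(i)+\sum_{k=1}^K\sum_{l=1}^{N^{(k)}(i)}R_l(k),\qquad i=1,\ldots,K .
\end{equation}
Assume $Q(i)\ge0$ and $0<\E Q(i)<\infty$, and that the matrix $M$ with entries $m_{ik}=\E N^{(k)}(i)$ has spectral radius less than $1$. Let $R(i)$ be the solution with finite means $\rb_i$, and put $Y(i)=Q(i)+\sum_k\rb_kN^{(k)}(i)$.

\begin{corollary}\label{Cmulti}
For each $i$,
\[
\Prob(R(i)>x)\ \approx\ \sum_{k=1}^K\bigl[(I-M)^{-1}\bigr]_{ik}\,\Prob(Y(k)>x),
\]
provided that either side is dominatedly varying.
\end{corollary}

\begin{proof}
Take $Q=(Q(1),\ldots,Q(K))$. As weights take $N^{(k)}(j)$ copies of the matrix unit $e_je_k^\top$, for each $j$ and $k$. Their sum has mean $M$, so (P) holds, and the coordinates of $R$ solve \eqref{multi}.

With $B=e_i^\top$, each $B\Pi_v$ is either $0$ or some $e_k^\top$. In the latter case $\pi_v=\rb_k$ and $J_v=Z_v=Y_v(k)$. Thus the $\pi_v$ are bounded, and $G(x)$ is the right side in the statement. The function $g(x)$ is given by the same expression with $m_{jk}$ replaced by $\E[N^{(k)}(j);Y(j)\le x]$. By monotone convergence $g(x)=(1+o(1))G(x)$, and Theorem~\ref{Th2}(iv) applies.
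\end{proof}

Theorem~\ref{Th2} is proved in Sections~\ref{S:outline}--\ref{S:proof2}.

\section{Outline of proof}\label{S:outline}

We reveal the tree step by step, and stop when the conditional norm of $X$ first exceeds a level $y$ that is small compared with $x$. Apart from the vertex at which we stop, $X$ is then a sum of small independent terms of total size $O(y)$. Such a sum has almost Gaussian tails, whereas dominated variation allows only a polynomial loss in passing from $x$ to $y$. To keep the terms small in every regime, we reveal the whole subtree of a vertex as soon as that vertex is found to be big.

In detail, list the vertices as $v_1,v_2,\ldots$ so that parents precede children, and fix $t\in[\pi_\emptyset,\infty]$. At step $n$, do nothing if $v_n$ has already been revealed. Otherwise reveal its input and, if $J_{v_n}>t$, all inputs in its subtree. We call this the \emph{$t$-exploration}.

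Let $\cF_n$ be the information after $n$ steps. Let $\cA_n$ be the set of unrevealed children of revealed vertices, with $\cA_0=\{\emptyset\}$. Given $\cF_n$, the subtrees at the vertices of $\cA_n$ are independent copies of the whole tree. For some $\cF_n$-measurable $a_n$,
\begin{equation}\label{dec}
X=a_n+\sum_{w\in\cA_n}X_w,\qquad
\rho_n^p:=\E\bigl[|X|^p\,\big|\,\cF_n\bigr]=|a_n|^p+\sum_{w\in\cA_n}\pi_w^p .
\end{equation}
By \eqref{Jpi}, $\pi_w\le t$ for all $w\in\cA_n$. These statements remain true at stopping times.

Suppose step $n$ reveals $v=v_n$. Then $X-X_v$ is the sum in \eqref{dec} at time $n-1$ with the term $X_v$ removed. Its conditional norm given $\cF_n$ is at most $\rho_{n-1}$, so the triangle inequality gives
\begin{equation}\label{step}
|\rho_n-J_v|\le\rho_{n-1}\ \text{ if }J_v\le t,\qquad
\bigl|\rho_n-|X_v|\bigr|\le\rho_{n-1}\ \text{ if }J_v>t .
\end{equation}

For $y\ge\pi_\emptyset$ let $\sigma=\inf\{n:\rho_n>y\}$, and on $\{\sigma<\infty\}$ let $V=v_\sigma$. Since $\rho_n\to|X|$ a.s., we have $|X|\le y$ on $\{\sigma=\infty\}$.

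In the $\infty$-exploration we need one more piece of notation. For $s\ge y$ and on $\{\sigma<\infty\}$, put $\cA(s)=\cA_{\sigma-1}\setminus\{V\}$ if $J_V>s$, and $\cA(s)=\cA_\sigma$ otherwise. Every vertex that is unrevealed at time $\sigma$ and has no $s$-big strict ancestor lies in the subtree of some $w\in\cA(s)$. By \eqref{dec} and \eqref{step},
\begin{equation}\label{mass}
\sum_{w\in\cA(s)}\pi_w^p\le(2s)^p .
\end{equation}

\section{Estimates for sums and subtrees}

We first dominate all subtrees by copies of one random variable $\xi$. In case (P) let
\[\xi=\max_j\frac{e_j^\top R}{e_j^\top\rb},\qquad D_w=|X_w|.\]
In case (S) let
\[
\xi^2=|\Sigma^{-1/2}R|^2+\sum_v|\Sigma^{-1/2}\Pi_vQ_v|^2,\qquad D_w=\sum_{v\ge w}|B\Pi_vQ_v|^2 .
\]
Here the inverse is taken on the range of $\Sigma$, which a.s.\ contains $R$ and all $\Pi_vQ_v$. Also $\pi_w$ is the Hilbert--Schmidt norm of $B\Pi_w\Sigma^{1/2}$.

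In both cases $\E\xi^p<\infty$, and the copy $\xi_w$ built on the subtree at $w$ satisfies
\begin{equation}\label{dom}
|X_w|\le\pi_w\xi_w,\qquad D_w\le\pi_w^p\xi_w^p .
\end{equation}
The conditional mean of $D_w$ is $\pi_w^p$ given the inputs at the strict ancestors of $w$, and $J_w^p$ if the input at $w$ is also given.

Below, $\omega(\delta)$ denotes a function that tends to $0$ as $\delta\downarrow0$. It may change from line to line. Call $S=a+\sum_wX_w$ an \emph{admissible sum} if the following hold.
\begin{itemize}
\item The pairs $(X_w,\xi_w)$ are independent, and $\xi_w\eqd\xi$.
\item $|X_w|\le\pi_w\xi_w$, where $\pi_w=\|X_w\|_p$.
\item In case (P) all terms are non-negative. In case (S) the $X_w$ are centred.
\end{itemize}
Given $\cF_n$, the sum \eqref{dec} is admissible. So is $X_v$, given the inputs at $v$ and its ancestors. Let $\tilde S=\E S$ in case (P). In case (S), let $\tilde S$ be Gaussian with the mean and covariance of $S$. For $S=X_v$, the conditional law of $\tilde S$ is that of $Z_v$.

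\begin{lemma}\label{Lsum}
The following hold uniformly over admissible sums $S$ and numbers $\rho>0$ with $\|S\|_p\le\rho$.\\[1mm]
{\rm(a)} The variables $|S/\rho|^p$ are uniformly integrable. If $\rho=\|S\|_p$, then $\Prob(|S|>\rho/2)\ge c$.\\[1mm]
{\rm(b)} If all $\pi_w\le\delta\rho$, then $\Prob(|S|>K\rho)\le Ce^{-cK^2}+\omega(\delta)$ for all $K\ge1$.\\[1mm]
{\rm(c)} If all $\pi_w\le\delta\rho$ and $\rho=\|S\|_p$, then for each test function $\varphi$,
\[\sup_{x>0}|\E\varphi(S/x)-\E\varphi(\tilde S/x)|\le\omega(\delta),\]
where $\omega$ may depend on $\varphi$.
\end{lemma}

\begin{proof}
Take $\rho=1$, so that $\sum\pi_w^p\le1$. Write $S-\E S=S'+S''$, where $S'$ and $S''$ are the centred sums of the $X_w\ind(\xi_w\le k)$ and the $X_w\ind(\xi_w>k)$. Then
\[
\|S''\|_p\le2\|\xi\ind(\xi>k)\|_p,\qquad \E|S'|^4\le Ck^4,\qquad \E|S'|^2\le Ck^2\sum\pi_w^2 .
\]
The first two bounds give uniform integrability. If $\|S\|_p=1$, then
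\[1\le2^{-p}+\lambda^p\,\Prob(|S|>1/2)+\E[|S|^p;|S|>\lambda].\]
Taking $\lambda$ large proves (a).

Next take any sequence of admissible sums with $\delta\to0$. Along a subsequence, $\tilde S$ converges in law to a constant or Gaussian vector $S_\infty$. We claim that $S$ has the same limit. In case (P) this follows from the bounds above, since $\sum\pi_w^2\le\delta$. In case (S) it follows from the Lindeberg--Feller theorem, since
\[\sum_w\E[|X_w|^2;|X_w|>\eta]\le\E[\xi^2;\xi>\eta/\delta]\to0 .\]
Hence the Prokhorov distance between $S$ and $\tilde S$ is at most $\omega(\delta)$. Since $\Prob(|\tilde S|>K)\le Ce^{-cK^2}$, we get (b).

In (c) we have $\|S_\infty\|_p=1$, and so $S_\infty\ne0$ a.s. Realize the convergence almost surely. Then
\[\sup_x|\varphi(S/x)-\varphi(S_\infty/x)|\le\kappa\bigl(|S-S_\infty|/|S_\infty|\bigr)\to0,\]
and likewise for $\tilde S$. Bounded convergence gives (c).
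\end{proof}

Let $\cL_w(s)$ be the set of $v\ge w$ such that $J_v>s$ and $J_u\le s$ for $w\le u<v$. Write $\E_w$ and $\Prob_w$ for conditioning on the inputs at the strict ancestors of $w$.

\begin{lemma}\label{Lsub}
{\rm(a)} $\E_w\#\cL_w(s)\le(\pi_w/s)^p$. If $\pi_w\le\delta s$, the right side may be multiplied by $\omega(\delta)$.\\[1mm]
{\rm(b)} If $\pi_w\le t\le\delta z$, then $\E_w\#\{v\in\cL_w(t):|X_v|>z\}\le\omega(\delta)(\pi_w/z)^p$.
\end{lemma}

\begin{proof}
The subtrees at the vertices of $\cL_w(s)$ are disjoint, and the event $\{v\in\cL_w(s)\}$ depends only on the inputs at $v$ and its ancestors. Therefore
\begin{equation}\label{energy}
\E_w\sum_{v\in\cL_w(s)}J_v^p=\E_w\sum_{v\in\cL_w(s)}D_v\le\E_w[D_w;\cL_w(s)\ne\emptyset]\le\pi_w^p .
\end{equation}
This gives the first bound in (a). If $\pi_w\le\delta s$, it also gives $\Prob_w(\cL_w(s)\ne\emptyset)\le\delta^p$. By \eqref{dom} and the integrability of $\xi^p$, the third expression in \eqref{energy} is then at most $\omega(\delta)\pi_w^p$.

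For (b), take $1\le\lambda\le1/\delta$ and $s=z/\lambda\ge t$. The vertices of $\cL_w(t)$ with $J_v>s$ belong to $\cL_w(s)$. By (a), their expected number is at most $\lambda^p\omega(\lambda\delta)(\pi_w/z)^p$.

If instead $J_v\le s$, Lemma~\ref{Lsum}(a) bounds the conditional probability of $|X_v|>z$ by $\omega(1/\lambda)(J_v/z)^p$. By \eqref{energy}, these vertices contribute at most $\omega(1/\lambda)(\pi_w/z)^p$. Now let $\lambda\to\infty$ slowly enough as $\delta\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{S:proof2}

Lemma~\ref{Lsum}(a), applied at time $\sigma$, shows that in every $t$-exploration
\begin{equation}\label{maximal}
\Prob(\sigma<\infty)\le C\,\Hb(y/2).
\end{equation}

\medskip\noindent\textbf{Part (i).}
Run the $\infty$-exploration with $y=x/2$. By \eqref{step}, no vertex revealed before time $\sigma$ is $x$-big. So $\cL(x)$ is empty if $\sigma=\infty$. Otherwise
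\begin{equation}\label{cover}
\cL(x)\subset\{V\}\cup\bigcup_{w\in\cA(x)}\cL_w(x).
\end{equation}
By Lemma~\ref{Lsub}(a), \eqref{mass} and \eqref{maximal},
\begin{equation}\label{upper}
\Prob(J^*>x)\le g(x)\le(1+2^p)\Prob(\sigma<\infty)\le C\,\Hb(x/4).
\end{equation}

For the opposite bound, run the $t$-exploration with $t=\delta y$, where $\delta\le1$ and $y\ge\pi_\emptyset/\delta$. Let $K\ge2$. If $|X|>Ky$ and $J^*\le t$, then $\sigma<\infty$ and $J_V\le t$. On the latter event, which is $\cF_\sigma$-measurable, $\rho_\sigma\le2y$ and all terms in \eqref{dec} have $\pi_w\le\delta y$. Lemma~\ref{Lsum}(b) and \eqref{maximal} yield
\begin{equation}\label{goodlambda}
\Hb(Ky)\ \le\ \Prob(J^*>\delta y)+C\bigl(e^{-cK^2}+\omega(\delta)\bigr)\Hb(y/2).
\end{equation}

Let $f$ be the function assumed to be dominatedly varying, and let $K$ and $1/\delta$ be powers of $2$. For large $y$, the ratio $f(y/2)/f(Ky)$ is bounded by a fixed power of $K$. So we can choose $K$, and then $\delta$, such that
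\[C\bigl(e^{-cK^2}+\omega(\delta)\bigr)f(y/2)\le\tfrac12f(Ky)\quad\text{for large }y.\]

If $f=\Hb$, we obtain $\Hb(Ky)\le2\Prob(J^*>\delta y)$. Together with \eqref{upper}, this proves (i).

Otherwise $f(x)\ge\Prob(J^*>x)>0$ for all $x$, so $r=\Hb/f$ is locally bounded. By \eqref{goodlambda}, $r(Ky)\le C+r(y/2)/2$ for large $y$, and hence $r$ is bounded. Conversely, $f(x)\le Cf(4x)\le C\Hb(x)$ by \eqref{upper}. Thus $\Hb\asymp f$ is dominatedly varying, and we are back in the first case.

In particular, there is a constant $b$ with
\begin{equation}\label{poly}
\Hb(x/\lambda)\le C\lambda^b\,\Hb(x)\quad\text{for all }x>0,\ \lambda\ge1 .
\end{equation}

\medskip\noindent\textbf{Part (ii).}
Suppose that $|\varphi|\le1$ and that $\varphi(z)=0$ for $|z|\le a$, where $a\le1$. Take $\eps<\eta\le a^2/4$, and run the $t$-exploration with $t=\eps x$ and $y=\eta x$. By \eqref{maximal} and \eqref{poly},
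\[q:=\Prob(\sigma<\infty)\le C\eta^{-b}\Hb(x).\]
Put $E=\{\sigma<\infty,\ J_V>t\}$. On $E$ we have $V\in\cL(t)$. We compare both expectations in \eqref{lin} with $\E[\varphi(X_V/x);E]$.

First consider the sum. A vertex $v\in\cL(t)$ revealed before time $\sigma$ has $|X_v|\le2y\le ax$ by \eqref{step}, so it contributes nothing. Those revealed after time $\sigma$ lie in the sets $\cL_w(t)$, $w\in\cA_\sigma$. Moreover
\[\sum_{w\in\cA_\sigma}\pi_w^p\le(2y)^p\le(ax)^p .\]
Indeed, on $E$ we have $\cA_\sigma\subset\cA_{\sigma-1}$, and off $E$ we have $\rho_\sigma\le y+t$. Lemma~\ref{Lsub}(b) with $z=ax$ gives
\[
\Bigl|\E\sum_{v\in\cL(t)}\varphi(X_v/x)-\E[\varphi(X_V/x);E]\Bigr|\le\omega(\eps/a)\,q .
\]

Next consider $\varphi(X/x)$, which vanishes on $\{\sigma=\infty\}$. On $\{\sigma<\infty\}\setminus E$, apply Lemma~\ref{Lsum}(b) to $X$ with $\rho=2y$. On $E$, apply it to $X-X_V$ with $\rho=y$. With $K=\eta^{-1/2}$ in both cases, we get
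\[
\Prob(|X|>ax,\ E^c)+\Prob\bigl(|X-X_V|>\sqrt\eta\,x,\ E\bigr)\le\bigl(Ce^{-c/\eta}+\omega(\eps/\eta)\bigr)q .
\]
Suppose $|X-X_V|\le\sqrt\eta\,x$. If $|X|\le ax/2$, then $\varphi(X/x)$ and $\varphi(X_V/x)$ both vanish. If $|X|>ax/2$, they differ by at most $\kappa(2\sqrt\eta/a)$. Altogether, the left side of \eqref{lin} is at most
\[
\kappa(2\sqrt\eta/a)\,\Hb(ax/2)+C\eta^{-b}\bigl(e^{-c/\eta}+\omega(\eps/\eta)+\omega(\eps/a)\bigr)\Hb(x).
\]
Divide by $\Hb(x)$ and use \eqref{poly}. Letting first $\eps\downarrow0$ and then $\eta\downarrow0$ proves (ii).

\medskip\noindent\textbf{Part (iii).}
Return to \eqref{cover} and use both bounds of Lemma~\ref{Lsub}(a). This gives
\[
g(x)\le\Prob(J^*>x)+C\omega(\delta)\Hb(x/4)+2^p\sum_v\Prob(\pi_v>\delta x).
\]
Letting $x\to\infty$ and then $\delta\downarrow0$ shows that $g(x)\sim\Prob(J^*>x)$.

Next let $t=\eps x$, and let $v\in\cL(t)$ have $\pi_{vi}\le\delta t$ for all $i$. Since $J_v>t$, Lemma~\ref{Lsum}(c) shows that the conditional means of $\varphi(X_v/x)$ and $\varphi(Z_v/x)$ differ by at most $\omega(\delta)$. Every other vertex of $\cL(t)$ has a child with $\pi_{vi}>\delta t$. So the total change is at most
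\[\omega(\delta)g(t)+2\sum_v\Prob(\pi_v>\delta t).\]
Since $g(t)=O(\Hb(x))$ for fixed $\eps$, and $\delta$ is arbitrary, the change is $o(\Hb(x))$.

\medskip\noindent\textbf{Part (iv).}
It remains to add the terms with $v\notin\cL(t)$, where $t=\eps x$. Those with $J_v>t$ contribute at most $G(t)-g(t)=o(\Hb(x))$. In case (P), $|Z_v|=J_v$, so the other terms vanish once $\eps\le a$.

In case (S), $Z_v$ is conditionally Gaussian with $L^2$-norm $J_v$. Grouping the vertices by the dyadic size of $J_v$ gives
\begin{equation}\label{rest}
\sum_v\Prob(J_v\le t,\ |Z_v|>ax)\le C\sum_{j\ge0}e^{-c4^j/\eps^2}\,G(2^{-j-1}\eps x).
\end{equation}
We have $G(s)\le C\Hb(s)$ for large $s$. For all $s$ we have $G(s)\le Cs^{-2}$, because
\[\sum_v\E J_v^2=\sum_v(|v|+1)\,\E|B\Pi_vQ_v|^2<\infty .\]
With \eqref{poly}, these bounds give $G(x/\lambda)\le C\lambda^{b+2}\Hb(x)$ for all $x,\lambda\ge1$. Hence \eqref{rest} is at most $\omega(\eps)\Hb(x)$. Combining this with (ii) and (iii), and letting $\eps\downarrow0$, proves the first statement.

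For the second, take $\varphi(z)=h(|z|)$ with $h$ continuous and $\ind(s>1+\eps)\le h(s)\le\ind(s>1)$. Writing $G_Z(x)=\sum_v\Prob(|Z_v|>x)$, we obtain
\[
\Hb((1+\eps)x)\le G_Z(x)+o(\Hb(x)),\qquad G_Z((1+\eps)x)\le\Hb(x)+o(\Hb(x)).
\]
In view of \eqref{poly}, this means that $\Hb\approx G_Z$. \qed

\begin{remark}\label{Rbulk}
Suppose also that $\limsup\Hb(\lambda x)/\Hb(x)<1$ for some $\lambda>1$. Then for fixed $\eps$, the $R_{vi}$ inside $X_v$ in \eqref{lin} may be replaced by the corresponding copies of $W_k$. The error is at most $\eta_k\Hb(x)$ for large $x$, where $\eta_k\to0$.

Indeed, the vertices with $J_v>Kx$ contribute at most $2g(Kx)$. By (i), this is a small multiple of $\Hb(x)$ when $K$ is large. For the other vertices, the replacement changes $X_v$ by at most $C\|R-W_k\|_pKx$ in conditional $L^p$-norm. It remains to note that $\varphi$ is uniformly continuous and that $g(\eps x)=O(\Hb(x))$. Thus finitely many iterations of \eqref{fp}, together with one linear problem, give the tail to any prescribed relative accuracy.
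\end{remark}

\section{Proof of Theorem~\ref{Th1} completed}

Take $B=1$ and $\E|R|^p=1$. Then $\sum_v\Prob(\pi_v>x)=\Lambda(x)$ and $\sum_v\Prob(|Z_v|>x)=\E\Lambda(x/|Y|)$. Under (C), \eqref{auto} shows that Theorem~\ref{Th2} applies.

Suppose first that (C) holds and $\E T^\alpha=\infty$. By Theorem~\ref{Th2}(i) and Proposition~\ref{Pren}, $\Hb\asymp g\sim G$. Also $\Lambda(x)\le Cx^{-\alpha}=o(\Hb(x))$. So \eqref{order} holds, and Theorem~\ref{Th2}(iv) gives \eqref{sharp} and \eqref{test}.

The same argument proves (iii), since then $\Lambda(x)=0$ for $x\ge1$. The last sentence of (iii) follows from $G(x)=\sum_v\Prob(|\Pi_v|T_v>x)$ by conditioning on $\Pi_v$.

It remains to prove \eqref{order} when (C) holds and $\E T^\alpha<\infty$. Here $\Hb\asymp g\le G\le Cx^{-\alpha}$, so it suffices to show that $\Hb(x)\ge cx^{-\alpha}$. By Lemma~\ref{Lren}(b), there is $K$ with $\Lambda_{Ky}(y)\ge cy^{-\alpha}$ for $y\ge1$.

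Run the $\infty$-exploration with level $y$. By \eqref{dec}, every vertex revealed up to and including time $\sigma$ has $\pi_v\le y$. Hence the vertices counted in $\Lambda_{Ky}(y)$ exist only if $\sigma<\infty$, and they lie in the subtrees of $\cA(Ky)$. Given $\cF_\sigma$, their expected number is at most
\[
\sum_{w\in\cA(Ky)}\Lambda(y/\pi_w)\ \le\ C\sum_{w\in\cA(Ky)}(\pi_w/y)^\alpha\ \le\ C(2K)^\alpha ,
\]
by \eqref{mass} and $\alpha>p$. Now \eqref{maximal} gives $cy^{-\alpha}\le C\Hb(y/2)$.

Finally, if $\gamma>0$, Lemma~\ref{Lren} shows that $\Lambda(t)$ lies between two constant multiples of $\min\{t^{-\gamma},t^{-\alpha}\}$ for all $t>0$. This gives the last statement of (i). \qed

\medskip
The following consequence allows an infinite mean and any Cram\'er root $\alpha>0$.

\begin{corollary}\label{Cinf}
Let the input in \eqref{fp} be non-negative, with $m(\theta)<1$ and $\E Q^\theta<\infty$ for some $\theta\in(0,1]$, and let $R=\sum_v\Pi_vQ_v$. Suppose that $(Q^\theta,A_1^\theta,A_2^\theta,\ldots)$ satisfies {\rm(L)} and {\rm(C)}, and let $\alpha>\theta$ solve $m(\alpha)=1$. If $\E Q^\alpha=\infty$ and $\E(\sum_iA_i^\theta)^{\alpha/\theta}<\infty$, then
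\[\Prob(R>x)\approx\E\Lambda(x/Q).\]
\end{corollary}

\begin{proof}
The sum $D=\sum_v(\Pi_vQ_v)^\theta$ is the solution in case (P) for the transformed input. Put
\[S=\Bigl(\sum_iA_i^\theta\Bigr)^{1/\theta},\qquad T'=(Q^\theta+S^\theta\,\E D)^{1/\theta},\qquad G'(x)=\E\Lambda(x/T').\]
By Theorem~\ref{Th1}(ii), Theorem~\ref{Th2}(iii) and Proposition~\ref{Pren},
\[
\Prob(D^{1/\theta}>x)\approx G'(x)\sim\Prob\Bigl(\sup_v\Pi_vT'_v>x\Bigr),\qquad x^\alpha G'(x)\to\infty .
\]
For each $\eps>0$ there is $C_\eps$ with $Q\le T'\le\max\{(1+\eps)Q,C_\eps S\}$. Further, $\sum_v\Prob(C_\eps\Pi_vS_v>x)=O(x^{-\alpha})$ by Lemma~\ref{Lren}(b). It follows that $G'(x)\approx\E\Lambda(x/Q)$, and that
\[\Prob\Bigl(\sup_v\Pi_vQ_v>x\Bigr)\ge(1-o(1))\,G'((1+\eps)x).\]
Since $\sup_v\Pi_vQ_v\le R\le D^{1/\theta}$, the proof is complete.
\end{proof}

\appendix
\section{From $\approx$ to asymptotic equivalence}

Let $f\approx h$, where both functions are non-increasing and $h$ is dominatedly varying. For each $\eps>0$ and all $x\ge x_\eps$,
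\[
\Bigl|\log\frac{f(x)}{h(x)}\Bigr|\ \le\ \eps+\log h\Bigl(\frac x{1+\eps}\Bigr)-\log h\bigl((1+\eps)x\bigr).
\]
Integrate over $[x_\eps,u]$ with respect to $dx/x$. The last two terms telescope, and $|\log h(u)|=O(\log u)$ by dominated variation. So the integral is at most $C\eps\log u+O(1)$, with $C$ independent of $\eps$. The logarithmic averages of $|\log(f/h)|$ therefore tend to $0$. Consequently $f(x)/h(x)\to1$ outside a set of logarithmic density zero.

\end{document}
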